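\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\id{{\operatorname{id}}}

\begin{document}

\title[A product theorem for one-relator groups]{A uniform product theorem for one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite symmetric subset $A$ of a one-relator group satisfies $|A^n| \geq |A|^{cn}$ for all $n$, unless the group it generates is finite or has a commensurated infinite cyclic subgroup. We also show that a $K$-approximate subgroup of a one-relator group lies in $(2K)^{O(1)}$ cosets of an abelian subgroup. All constants are absolute.
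\end{abstract}

\maketitle

\section{Introduction}

A theorem of Safin \cite{safin}, sharpening one of Razborov \cite{razborov}, states that a finite subset $A$ of a free group satisfies $|A^n| \geq (c|A|)^{\lfloor (n+1)/2 \rfloor}$ unless it lies in a cyclic subgroup. An infinite group whose finite symmetric generating sets all obey a bound of the shape
\begin{equation}\label{psg}
|A^n| \geq (\alpha |A|)^{\beta n} \qquad (n \geq 1),
\end{equation}
with fixed $\alpha, \beta > 0$, is said to have \emph{uniform product set growth}. Estimates of this kind are now known in free products, hyperbolic groups, mapping class groups and elsewhere; see for instance \cite{button,ds,fujiwara,kerr,wan-yang}. Kerr \cite{kerr} asks whether, in a given group, the finitely generated subgroups fall into two classes: those satisfying \eqref{psg} with one common pair $\alpha,\beta$, and those satisfying it with no pair at all.

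A companion problem is to describe $K$-approximate subgroups (see Section \ref{facts} for the definition) with bounds polynomial in $K$. Breuillard, Green and Tao \cite{bgt-structure} covered such a set by $O_K(1)$ cosets of a finite-by-nilpotent group. Their theorem has recently been made quantitative \cite{quant,convex}, and a quasi-polynomial bound is now available. Polynomial bounds are false in general groups \cite[Theorem 1.4]{quant}, but they hold, for example, in complex linear groups of bounded dimension \cite{bgt-linear}.

In this note we settle both problems for groups with one defining relation. These groups need not be linear, and the actions on trees that come with them need not be acylindrical, so the results just quoted do not cover them. Throughout, a set is called \emph{symmetric} if it contains $\id$ and is closed under inversion.

\begin{theorem}\label{tits}
There is an absolute constant $C$ with the following property. Let $A$ be a finite symmetric subset of a one-relator group. Suppose that $\langle A \rangle$ is infinite and has no commensurated infinite cyclic subgroup. Then $A^C$ contains a basis of a free group of rank at least $\max(2,|A|^{1/C})$.
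\end{theorem}

\emph{Remark.} An element $x$ \emph{commensurates} an infinite cyclic subgroup $Z$ if $Z \cap xZx^{-1} \neq \{\id\}$. Such elements form a subgroup, and $Z$ is \emph{commensurated} if this is the whole group.

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that, with $A$ as in Theorem \ref{tits}:
\begin{enumerate}
\item[(i)] $|A^n| \geq |A|^{cn}$ for all $n \geq 1$;
\item[(ii)] $|AB| \geq (1+c)|B|$ for every finite $B \subseteq \langle A \rangle$;
\item[(iii)] $|X^3| \geq c|X|^{1+c}$ for every finite generating set $X$ of $\langle A \rangle$, symmetric or not.
\end{enumerate}
\end{corollary}

A finitely generated group with a commensurated infinite cyclic subgroup never has uniform product set growth (Proposition \ref{sharp}). Thus (i) answers Kerr's question for every one-relator group, with constants which do not even depend on the relator. For approximate subgroups no exception is needed.

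\begin{theorem}\label{approx}
A $K$-approximate subgroup of a one-relator group is contained in at most $(2K)^{O(1)}$ left cosets of a subgroup which is cyclic or isomorphic to $\Z^2$.
\end{theorem}

For a hyperbolic one-relator group, Delzant and Steenbock \cite{ds} obtain \eqref{psg} with Safin's optimal exponent and for sets which need not be symmetric, but with $\alpha$ depending on the group. Our exponent is far from optimal, and we prove (i) only for symmetric sets. Grigorchuk and de la Harpe \cite{gdlh} showed that a one-relator group of exponential growth has uniform exponential growth, a bound which does not improve with $|A|$. Item (ii) says that $\langle A \rangle$ is uniformly non-amenable in the sense of \cite{ablrsv}. That paper proves this property for acylindrical actions on trees, and shows that it fails for Baumslag--Solitar groups such as $\langle a,t \mid ta^2t^{-1}=a^3 \rangle$.

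Both theorems follow from a statement about actions on trees, in which nothing is assumed about vertex stabilisers. Actions on trees are always taken to be simplicial and without inversions, and the trivial group and $\Z$ count as free.

\begin{theorem}\label{trees}
Let $A$ be a finite symmetric set generating a group $\Gamma$ which acts on a tree with free edge stabilisers and no global fixed point.
\begin{enumerate}
\item[(i)] If $\Gamma$ has no commensurated infinite cyclic subgroup, then the conclusion of Theorem \ref{tits} holds.
\item[(ii)] If $A$ is a $K$-approximate subgroup, then the conclusion of Theorem \ref{approx} holds.
\end{enumerate}
\end{theorem}

This applies equally to the nontrivial finitely generated subgroups of free-by-cyclic groups, and of any fundamental group of a graph of free groups.

As in Fujiwara \cite{fujiwara}, we look for free generators among the conjugates of a power of a short hyperbolic element. What replaces acylindricity is Proposition \ref{slide}: if there are few such generators, then much of $A$ acts on a long segment by translations. Commutators of these elements fall into an edge stabiliser, which is free. If there are many distinct commutators we obtain growth there. If there are few we obtain a large centraliser, by the pigeonhole argument of \cite[Proposition 4.1]{bgt-dimension}.

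Section \ref{facts} collects background material. Section \ref{pingpong} contains the ping-pong argument, and Section \ref{edge} uses it to find many elements fixing an edge. The proofs are completed in Sections \ref{proof1} and \ref{proof2}.

\section{Preliminaries on approximate groups and trees}\label{facts}

We begin with approximate groups, for which the basic reference is \cite{tao}.

\begin{definition}
Let $K \geq 1$. A \emph{$K$-approximate subgroup} is a finite symmetric set $A$ such that $A^2$ is covered by at most $K$ left translates of $A$.
\end{definition}

For any finite symmetric set $A$, write $\rho_k(A)$ for the largest size of a subset of $A^k$ which freely generates a free group. The first two items below are standard (cf.\ \cite[Lemma 2.2]{bgt-dimension}).

\begin{lemma}\label{basic}
Let $A$ be a $K$-approximate subgroup, let $H$ be a subgroup and let $k \geq 1$. Then
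\begin{enumerate}
\item[(i)] $|A^k \cap H| \leq K^{k-1}|A^2 \cap H|$;
\item[(ii)] $A$ meets at most $K^2|A|/|A^2 \cap H|$ left cosets of $H$;
\item[(iii)] $\rho_k(A) \leq K^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A^k$ is covered by $K^{k-1}$ left translates of $A$, and each of these meets $H$ inside a translate of $A^2 \cap H$. This gives (i). The sets $a(A^2 \cap H)$, for elements $a \in A$ in distinct cosets, are disjoint subsets of $A^3$, which gives (ii). For (iii), let $n \to \infty$ in $\rho_k(A)^n \leq |A^{kn}| \leq K^{kn}|A|$.
\end{proof}

In a free group the centraliser of a nontrivial element is infinite cyclic. Consequently nilpotent subgroups of a free group are cyclic, and $x^m=y^m$ with $m \geq 1$ implies $x=y$.

We regard a tree $T$ as a metric space, and recall the following from \cite[\S 1]{cm} and \cite[Chapter I]{serre}. For an automorphism $a$, put $\tau(a) := \min_p d(p,ap)$ and let $C_a$ be the subtree on which the minimum is attained. If $\tau(a)=0$ then $a$ is \emph{elliptic}. Otherwise $a$ is \emph{hyperbolic}, and $C_a$ is its \emph{axis}, the only line preserved by $a$. In either case
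\begin{equation}\label{disp}
d(p,ap) = \tau(a) + 2d(p,C_a).
\end{equation}
If $C_a$ and $C_b$ are disjoint then
\begin{equation}\label{prod}
\tau(ab) = \tau(a)+\tau(b)+2d(C_a,C_b).
\end{equation}
Finally, finitely many subtrees which meet pairwise have a point in common.

The next lemma is a quantitative form of an argument of Serre; see also \cite{bf}.

\begin{lemma}\label{short}
Let $A$ be a finite symmetric set of automorphisms of a tree with no common fixed point. Then there are a hyperbolic element $g \in A^2$ and a point $o$ on its axis such that $d(o,ao) \leq 2\tau(g)$ for all $a \in A$.
\end{lemma}

\begin{proof}
Choose $g \in A^2$ with $\lambda := \tau(g)$ maximal. For $a \in A$, the set $D_a := \{p : d(p,ap) \leq \lambda\}$ is the closed $\frac12(\lambda-\tau(a))$-neighbourhood of $C_a$. By \eqref{prod} it meets $C_b \subseteq D_b$ for every $b \in A$. Hence some point $p$ lies in every $D_a$, and so $\lambda>0$. Since $d(p,gp) \leq 2\lambda$, \eqref{disp} provides $o \in C_g$ with $d(o,p) \leq \lambda/2$. This point has the required property.
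\end{proof}

The only property of one-relator groups that we need is the following consequence of the work of Magnus and Moldavanskii.

\begin{lemma}\label{magnus}
A subgroup $\Gamma$ of a one-relator group $G$ is either finite cyclic, or acts on a tree with free edge stabilisers and no global fixed point.
\end{lemma}

\begin{proof}
We induct on the length of the relator, which we take to be cyclically reduced. If it involves at most one generator, then $G$ is a free product of cyclic groups. It therefore acts on a tree with trivial edge stabilisers and finite cyclic vertex stabilisers, and the claim follows. Otherwise $G$ embeds in an HNN extension, with free associated subgroups, of a one-relator group $G'$ with a shorter relator \cite[proof of Theorem IV.5.1]{ls}. Either $\Gamma$ has no fixed point in the Bass--Serre tree of this extension, or it is conjugate into $G'$ and the inductive hypothesis applies.
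\end{proof}

\section{A ping-pong lemma}\label{pingpong}

From now on $A$ and $\Gamma$ are as in Theorem \ref{trees}, and $T$ is the tree. Fix $g$ and $o$ as in Lemma \ref{short}, and rescale the metric so that $\tau(g)=1$. Edges then have length at most $1$. Parametrise the axis $\ell$ of $g$ by arc length, so that
\[ \ell(0)=o, \qquad g\ell(t)=\ell(t+1), \qquad d(o,uo) \leq 2k \ \text{ for } u \in A^k. \]
Let $e$ be an edge of $\ell$ containing $o$. Thus $e \subseteq \ell([-1,1])$, and the stabiliser $F$ of $e$ in $\Gamma$ is a free group consisting of elliptic elements.

We write $M \lesssim N$ to mean that $M \leq (2\rho_C(A))^C N$ for some constant $C \geq 2$. The constant may depend on an integer parameter $k$ when one is present, and is otherwise absolute. Note that $\rho_C(A) \geq 1$, because $g$ has infinite order.

Let $u \in A^k$, and let $R>2k$ be an integer. Let $u\ell(t_u)$ be the point of the line $u\ell$ nearest to $o$, and let $\delta_u$ be its distance from $o$. Then
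\begin{equation}\label{near}
\delta_u + |t_u| = d(o,uo) \leq 2k.
\end{equation}
In particular $u\ell$ meets the sphere of radius $R$ about $o$ in exactly two points, namely
\[ p^{\pm}(u) := u\ell\big(t_u \pm (R-\delta_u)\big). \]

\begin{lemma}\label{cover}
There is a set $\Sigma \subseteq T$, of size at most $2\rho_{2k+4R}(A)$, which contains at least one of $p^+(u)$ and $p^-(u)$ for every $u \in A^k$.
\end{lemma}

\begin{proof}
Take a maximal family $u_1,\dots,u_N \in A^k$ for which the $2N$ points $p^{\pm}(u_i)$ are distinct, and let $\Sigma$ consist of these points. By maximality, it is enough to show that the elements $w_i := u_i g^{2R} u_i^{-1}$ of $A^{2k+4R}$ freely generate a free group.

Let $S_i^{\pm}$ be the set of $q \in T$ such that $p^{\pm}(u_i)$ lies on the geodesic $[o,q]$. These $2N$ sets are disjoint and none contains $o$. If $u_i\ell(t)$ is the projection of $q$ to $u_i\ell$, then $q \in S_i^{\pm}$ precisely when $\pm(t-t_{u_i}) \geq R-\delta_{u_i}$. As $w_i$ translates $u_i\ell$ by $2R$, it follows that
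\[ w_i(T \setminus S_i^-) \subseteq S_i^+, \qquad w_i^{-1}(T \setminus S_i^+) \subseteq S_i^-. \]
By induction on length, a reduced word beginning with $w_i^{\pm 1}$ therefore sends $o$ into $S_i^{\pm}$, and so is nontrivial.
\end{proof}

\begin{definition}
An element $u \in \Gamma$ is a \emph{$k$-slide} if there is a number $s$ with $|s| \leq 4k$, its \emph{shift}, such that $u\ell(t)=\ell(t+s)$ whenever $|t| \leq 100k$.
\end{definition}

For instance $g$ is a $k$-slide for every $k \geq 1$.

\begin{proposition}\label{slide}
Let $X \subseteq A^k$ be nonempty. Then there are $\gamma \in \{g^{104k},g^{-104k}\}$ and $X' \subseteq X$ with $|X| \lesssim |X'|$ such that $\gamma^{-1}y^{-1}x\gamma$ is a $k$-slide for all $x,y \in X'$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{cover} with $R=206k$. One of the maps $p^+, p^-$ takes a constant value $q$ on a set $X' \subseteq X$ of size at least $|X|/(2|\Sigma|)$. Suppose it is $p^+$; the other case follows on reversing the orientation of $\ell$ and replacing $g$ by $g^{-1}$.

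For $x \in X'$ put $\theta_x := t_x-\delta_x$, so that $|\theta_x| \leq 2k$ by \eqref{near}. The geodesic $[o,q]$ joins $x\ell$ at distance $\delta_x \leq 2k$ from $o$, and then follows it in the positive direction. So for $2k \leq r \leq R$, the point of $[o,q]$ at distance $r$ from $o$ is $x\ell(r+\theta_x)$. This point does not depend on $x$. Hence for $x,y \in X'$ we have
\[ y^{-1}x\,\ell(t) = \ell(t+\theta_y-\theta_x) \qquad (4k \leq t \leq 204k), \]
and we may take $\gamma = g^{104k}$.
\end{proof}

Short words in slides behave like translations of a line.

\begin{lemma}\label{words}
Let $w$ be a product of at most $12$ factors, each a $k$-slide or the inverse of one, and let $s$ be the signed sum of their shifts. If $s=0$ then $w$ fixes $\ell([-50k,50k])$ pointwise, and in particular $w \in F$. If $s \neq 0$ then $w$ is hyperbolic.
\end{lemma}

\begin{proof}
Each factor translates $\ell([-96k,96k])$ along $\ell$ by at most $4k$. Applying the factors in turn gives $w\ell(t)=\ell(t+s)$ for $|t| \leq 50k$, whence the first claim. Also $|s| \leq 48k$, so a point fixed by $w$ is equidistant from $\ell(-s)$, $\ell(0)$ and $\ell(s)$. In a tree this is possible only if $s=0$.
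\end{proof}

\section{Many elements fixing an edge}\label{edge}

Put $f(k) := |A^k \cap F|$. The purpose of this section is to bound $|A|$ in terms of $f$. The first step is to do so for the number of conjugates of $g$.

\begin{lemma}\label{conj}
For some absolute constant $k$, we have $|\{xgx^{-1} : x \in A^2\}| \lesssim f(k)$.
\end{lemma}

\begin{proof}
Let $X \subseteq A^2$ contain exactly one element $x$ for each of these conjugates. Take $X'$ and $\gamma$ from Proposition \ref{slide} and fix $y \in X'$. For $x \in X'$, the element $u := \gamma^{-1}y^{-1}x\gamma$ is a $2$-slide, so $ugu^{-1}g^{-1} \in A^{O(1)} \cap F$ by Lemma \ref{words}. Since $\gamma$ commutes with $g$, we have $ugu^{-1} = (y\gamma)^{-1}(xgx^{-1})(y\gamma)$. These $|X'|$ commutators are therefore distinct.
\end{proof}

\begin{proposition}\label{cube}
Suppose that $\Gamma$ does not preserve $\ell$, or that $\Gamma$ has no commensurated infinite cyclic subgroup. Then $|A| \lesssim f(k)^3$ for some absolute constant $k$.
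\end{proposition}

\begin{proof}
We may assume that the constant $k$ of Lemma \ref{conj} is at least $30$.

Suppose first that $a\ell \neq \ell$ for some $a \in A$. By Lemma \ref{conj}, the map
\[ x \mapsto \big(xgx^{-1},\, (xa)g(xa)^{-1}\big) \]
takes $\lesssim f(k)^2$ values on $A$. If $x$ and $y$ have the same image, then $z := y^{-1}x$ commutes with $g$ and with $aga^{-1}$. Thus $z$ acts on $\ell$ by a translation and also preserves $a\ell$. A hyperbolic element preserves only one line, so $z$ fixes $\ell$ pointwise. Each fibre therefore has size at most $f(2)$, and the claim follows.

Now suppose that $\Gamma$ preserves $\ell$. By hypothesis it has no commensurated, and hence no normal, infinite cyclic subgroup. Let $\Gamma^+$ be the subgroup of index at most $2$ which acts on $\ell$ by translations, and let $N \subseteq F$ be the kernel of the action on $\ell$. Then $\Gamma^+/N \cong \Z$, and $\Gamma^+$ is generated by $Y := A^3 \cap \Gamma^+$ by Schreier's lemma. Neither $N$ nor $\Gamma^+$ is infinite cyclic, so $N$ is a non-abelian free group. In particular two elements of $Y$ have a nontrivial commutator $h \in A^{12} \cap N$. Some $a \in A$ fails to commensurate $\langle h \rangle$, and then $h' := aha^{-1} \in A^{14} \cap N$ does not commute with $h$.

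The centraliser $Z$ of $\{h,h'\}$ in $\Gamma^+$ meets $N$ trivially, and so embeds in $\Z$. The centre of $\Gamma^+$ lies in $Z$ and is normal in $\Gamma$, hence is trivial. It follows that some $y \in Y$ commutes with no nontrivial element of $Z$, since finitely many nontrivial subgroups of $\Z$ have nontrivial intersection. The centraliser of $\{h,h',y\}$ in $\Gamma$ thus has order at most $2$.

On the other hand, if $w \in \{h,h',y\}$ and $x \in A$, then $xwx^{-1}$ acts on $\ell$ as $w$ or as $w^{-1}$, and so lies in $w^{\pm 1}(A^{30} \cap F)$. Hence the map $x \mapsto (xhx^{-1},xh'x^{-1},xyx^{-1})$ takes at most $(2f(30))^3$ values on $A$. Its fibres have size at most $2$, and so $|A| \leq 16f(30)^3$.
\end{proof}

We record the case of free groups, which will be applied inside $F$.

\begin{corollary}\label{free}
If $A^k \cap F$ generates a non-cyclic group, then $f(k) \lesssim 1$.
\end{corollary}

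\begin{proof}
Let $S := A^k \cap F$. The free group $\langle S \rangle$ acts freely on a tree, and being non-cyclic it preserves no line. Proposition \ref{cube}, applied to $S$ and this action, gives $|S| \leq (2\rho_C(S))^C$ for an absolute $C$, the edge stabilisers now being trivial. Finally $\rho_C(S) \leq \rho_{Ck}(A)$.
\end{proof}

\section{Proof of Theorem \ref{tits} and Corollary \ref{cor}}\label{proof1}

By Lemma \ref{magnus}, Theorem \ref{tits} is a case of Theorem \ref{trees}(i), which we now prove. Let $k$ be the constant of Proposition \ref{cube} and put $B := A^k \cap F$. We claim that
\begin{equation}\label{claim}
|B| \lesssim 1.
\end{equation}
By Corollary \ref{free} we may assume that $Z := \langle B \rangle$ is infinite cyclic. Choose $a \in A$ which does not commensurate $Z$, and apply Proposition \ref{slide} to $Ba \subseteq A^{k+1}$. We obtain a power $\gamma \in A^{O(1)}$ of $g$ and a set $B' \subseteq B$ with $|B| \lesssim |B'|$, such that $(a\gamma)^{-1}z(a\gamma)$ is a $(k+1)$-slide for every $z \in B'^{-1}B'$.

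If $|B'|=1$ then \eqref{claim} holds. Otherwise fix $z \neq \id$ in $B'^{-1}B'$. The corresponding slide is elliptic, being conjugate to an element of $F$. By Lemma \ref{words} it fixes both $e$ and $ge$. In other words,
\[ w^{-1}zw \in F \qquad \text{for } w=a\gamma \text{ and for } w=a\gamma g. \]
The group generated by these two values of $w$ contains $g$, and hence $a$. So one of them does not commensurate $Z$. For this $w$, the nontrivial elements $z$ and $w^{-1}zw$ of $F$ have no nontrivial power in common, and so generate a non-cyclic group. Both lie in $A^{k'}$ for an absolute $k' \geq k$. Corollary \ref{free} gives $|B| \leq f(k') \lesssim 1$, as claimed.

Together with Proposition \ref{cube}, this shows that there is an absolute integer $C_0 \geq 2$ such that
\begin{equation}\label{main}
|A| \leq (2\rho_{C_0}(A))^{C_0}
\end{equation}
for every finite symmetric generating set $A$ of $\Gamma$. It remains to remove the factor $2$. Put $m := 2^{C_0}+1$ and $C := C_0m$. As $\Gamma$ is infinite we have $|A^m| \geq m$, so \eqref{main} applied to $A^m$ shows that $\rho_C(A) \geq 2$. Then \eqref{main} itself gives $|A| \leq \rho_C(A)^{2C_0} \leq \rho_C(A)^C$. Theorems \ref{trees}(i) and \ref{tits} are proved.

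\begin{proof}[Proof of Corollary \ref{cor}]
For (i), note that $|A^n|^C \geq |A^{Cn}| \geq \rho_C(A)^n \geq |A|^{n/C}$.

For (ii), let $x,y \in A^C$ freely generate a free group. The edges $\{b,xb\}$ and $\{b,yb\}$ lying inside $B$ form a forest, so $|xB \cap B|+|yB \cap B| \leq |B|$. We may thus assume that $|xB \setminus B| \geq |B|/2$. The function $u \mapsto |uB \setminus B|$ is subadditive, so $|aB \setminus B| \geq |B|/(2C)$ for some $a \in A$.

For (iii), write $|X^3|=K|X|$. By \cite[\S 3]{tao}, the set $A' := (X \cup X^{-1} \cup \{\id\})^3$ is a $(2K)^{O(1)}$-approximate subgroup. Theorem \ref{tits} and Lemma \ref{basic}(iii) give $|X| \leq |A'| \leq \rho_C(A')^C \leq (2K)^{O(1)}$.
\end{proof}

We now show that commensurated subgroups have to be excluded. The argument extends the one given for central subgroups in \cite{kerr}, where the idea is credited to Button.

\begin{proposition}\label{sharp}
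Let $\Gamma$ be a finitely generated group with a commensurated infinite cyclic subgroup $\langle z \rangle$. Then there are a constant $E$ and arbitrarily large finite symmetric generating sets $A$ with $|A^n| \leq E^n|A|$ for all $n$. In particular $\Gamma$ does not have uniform product set growth.
\end{proposition}

\begin{proof}
Fix a finite symmetric generating set $S$, and write $I_N := \{z^i : |i| \leq N\}$. There are integers $m,D \geq 1$ with $s^{-1}z^ms \in I_D$ for all $s \in S$. Put $X := \{z^rs : 0 \leq r<m,\ s \in S\}$. Division with remainder by $m$ shows that $I_NS \subseteq XI_{DN}$ for every $N$. By induction $(SI_N)^n \subseteq X^nI_{(D+1)^nN}$. So the sets $A := S \cup I_N$ have the required property, with $E=(D+1)|X|$. They violate \eqref{psg} for large $n$ once $(\alpha|A|)^{\beta}>E$.
\end{proof}

\section{Proof of Theorem \ref{approx}}\label{proof2}

Commensurated subgroups are no longer excluded, and we control them by a sum-product estimate in the manner of Elekes \cite{elekes}. Recall the Szemer\'edi--Trotter theorem \cite{st}: given $m$ points of $\R^2$ and $r \geq 2$, there are $O(m^2/r^3+m/r)$ lines containing at least $r$ of them.

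\begin{lemma}\label{sumprod}
Let $P,Q,\Lambda \subseteq \R$ be finite nonempty sets with $|P| \geq 2$, and suppose that $P+\lambda P \subseteq Q$ for every $\lambda \in \Lambda$. Then $|\Lambda| = O(|Q|^2/|P|^2)$.
\end{lemma}

\begin{proof}
Each of the $|P||\Lambda|$ lines $y=p+\lambda x$, with $p \in P$ and $\lambda \in \Lambda$, contains $|P|$ points of $P \times Q$. Hence $|P||\Lambda| = O(|Q|^2/|P|+|Q|)$, and $|Q| \geq |P|$.
\end{proof}

By Lemma \ref{magnus} it suffices to prove Theorem \ref{trees}(ii). Let $A$ be a $K$-approximate subgroup, keep the notation of Section \ref{pingpong}, and put $L := 2K$. By Lemma \ref{basic}(iii), $M \lesssim N$ now implies $M \leq L^{O(1)}N$.

We apply Proposition \ref{slide} twice, each time fixing $y$ and letting $x$ vary. Taking $X=A$ gives a set $U$ of $1$-slides with
\[ |U| \geq L^{-O(1)}|A|. \]
Taking $X=A^2 \cap F$ gives a set $B_0$ of at least $L^{-O(1)}f(2)$ elliptic $2$-slides. These have shift $0$ by Lemma \ref{words}, and so are also $1$-slides. Choose an absolute $k$ with $U \cup B_0 \subseteq A^k$, and put $B := A^{6k} \cap F$. By Lemma \ref{basic}(i),
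\begin{equation}\label{comparable}
|B| \leq L^{O(1)}|B_0|.
\end{equation}

\begin{proposition}\label{nil}
There is a set $V \subseteq U \cup U^{-1}U$, of size at least $L^{-O(1)}|A|$, which generates a nilpotent group of class at most $2$.
\end{proposition}

\begin{proof}
If the elements of $U$ commute, take $V=U$. Otherwise let $h \neq \id$ be a commutator of two of them. By Lemma \ref{words}, the set $B$ contains $h$, $B_0$, $uhu^{-1}$, $uB_0u^{-1}$ and $B_0uB_0u^{-1}$ for every $u \in U$. We claim that
\begin{equation}\label{few}
|\{uhu^{-1} : u \in U\}| \leq L^{O(1)}.
\end{equation}
If $\langle B \rangle$ is not cyclic this follows from Corollary \ref{free}, and if $|B_0|=1$ it follows from \eqref{comparable}. So suppose that $\langle B \rangle = \langle z \rangle \cong \Z$ and $|B_0| \geq 2$. Let $P,Q \subseteq \Z$ be the sets of exponents of $z$ occurring in $B_0$ and $B$ respectively. Write $h=z^j$ and $uhu^{-1}=z^{\lambda_u j}$, with $\lambda_u \in \Q$. If $p \in P$ then $uz^pu^{-1}=z^q$ for some integer $q$, and taking $j$th powers shows that $q=\lambda_u p$. Hence $P+\lambda_uP \subseteq Q$ for all $u \in U$. Lemma \ref{sumprod} and \eqref{comparable} now give \eqref{few}.

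By \eqref{few}, the map $u \mapsto uhu^{-1}$ is constant on a set $U' \subseteq U$ of size at least $L^{-O(1)}|A|$. Fix $u_0 \in U'$ and put $V := u_0^{-1}U'$. Then $V$ centralises $h$.

Let $w$ be a commutator of two elements of $V$, and let $v \in V$. Both $w$ and $vwv^{-1}$ are words of length at most $12$ in $U$ with total shift $0$, and so lie in $F$. Since $w$ commutes with $h$ in the free group $F$, we have $w^m \in \langle h \rangle$ for some $m \geq 1$. Therefore $(vwv^{-1})^m=w^m$, and uniqueness of roots in $F$ gives $vwv^{-1}=w$. Thus all commutators of the generators of $\langle V \rangle$ are central in it.
\end{proof}

Let $H := \langle V \rangle$. Since $V \subseteq A^{2k} \cap H$, Lemma \ref{basic}(i) gives $|A^2 \cap H| \geq L^{-O(1)}|A|$. By Lemma \ref{basic}(ii), $A$ meets at most $L^{O(1)}$ left cosets of $H$.

It remains to identify $H$. If $V \subseteq F$, then $H$ is a nilpotent subgroup of a free group, and so is cyclic. If not, Lemma \ref{words} shows that some $v \in V$ is hyperbolic. As $H$ has class at most $2$, each conjugate $xvx^{-1}$ with $x \in H$ commutes with $v$, and so has the same axis. Thus $H$ preserves this axis. The kernel of the action on it is a nilpotent subgroup of an edge stabiliser, hence trivial or infinite cyclic. The image is an infinite nilpotent subgroup of the infinite dihedral group, hence infinite cyclic. A nilpotent extension of $\Z$ by $\Z$ is abelian, so $H$ is isomorphic to $\Z$ or $\Z^2$. This completes the proof of Theorems \ref{trees} and \ref{approx}.

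\end{document}
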